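# A short proof of the Caviglia–Murai theorem on maximal Betti numbers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Caviglia and Murai proved that, among the saturated graded ideals with a given Hilbert polynomial, one has the largest total Betti numbers. We give a short proof, valid over every field and for every Hilbert polynomial. The theorem is reduced to a packing problem, which is solved by a single operation: exchanging the contents of two bins.

## 1. Introduction

Let $S$ be a standard graded polynomial ring over a field $K$, and write $\beta_i(M)=\dim_K\operatorname{Tor}_i(M,K)$.

**Theorem** (Caviglia–Murai [CM]). *Let $p$ be the Hilbert polynomial of a graded ideal of $S$. There is a saturated graded ideal $L\subseteq S$ with Hilbert polynomial $p$ such that $\beta_i(S/L)\ge\beta_i(S/I)$ for all $i$ and all saturated graded ideals $I\subseteq S$ with Hilbert polynomial $p$.*

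**Previous work.** For zero-dimensional schemes, the theorem is due to Elias, Robbiano and Valla [ERV] for the number of generators, and to Valla [V] for all Betti numbers. The general case is proved in the 46-page paper [CM]. That proof constructs "extremal ladder sets" from "admissible" monomials and shows them optimal by a long analysis of nested cases. Its authors ask for a simpler proof.

Caviglia and Sammartano [CS] reprove the zero-dimensional case and extend it to Clements–Lindström rings. I recall that an early preprint of [CS] announced a simpler proof in general, using chains of "expansive" ideals. I have not been able to consult it, and the final version treats only zero-dimensional schemes; see also Remark 2. Moore and Nagel [MN] and White [W] give algorithms for finding extremal ideals. I know of no published proof of the general case other than [CM].

**What is new.** The new contribution is the proof of the combinatorial core. Three short lemmas and one induction (Sections 2 and 3) replace Sections 4–6 of the arXiv version of [CM]. No extremal object is constructed in advance, and the zero-dimensional case needs no separate treatment.

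The reduction to lex subideals of a saturated lex ideal, the decomposition of that ideal, and the counting of monomials by their last variable follow [CM]. Lemma 1 is a relative of their Interval Lemma. The idea of optimizing over numerical functions that need not be Hilbert functions also appears in [W]. Everything we need from these sources is proved below.

**Results quoted.** Order monomials purely lexicographically, with $X_0>X_1>\cdots$. A *lex segment* is the span of the $y$ largest monomials of one degree, for some $y\ge0$. A *lex ideal* is a graded ideal whose components are lex segments. We use two classical results, both also used in [CM].

* **Macaulay [M]; Bigatti, Hulett, Pardue [B, H, P].** For every graded ideal $I$ of a polynomial ring over a field, there is a lex ideal $J$ with the same Hilbert function, and $\beta_i(I)\le\beta_i(J)$ for all $i$.
* **Eliahou–Kervaire [EK].** Let $J$ be a proper lex ideal of $K[X_0,\dots,X_r]$, and let $g_k(J)$ be the number of its minimal monomial generators whose last variable is $X_k$. Then $\beta_i(J)=\sum_k\binom ki g_k(J)$.

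## 2. Bins and moves

Let $N_r(d)$ be the number of monomials of degree $d$ in $X_0,\dots,X_r$. Thus $N_r(d)=\binom{d+r}{r}$ for $d\ge0$, $N_r(d)=0$ for $d<0$, and $N_{r+1}(d)=\sum_{j\le d}N_r(j)$.

A *bin of rank $r$* has an integer capacity $v$ and holds $y$ items, where $0\le y\le v$. Its *cost* is a vector $F_r(y)$ with coordinates indexed by $k=1,2,\dots$. Put $F_0=0$. For $r\ge1$, think of the items as the $y$ largest monomials of some degree $d$ in $X_0,\dots,X_r$. For $k\le r$, the $k$-th coordinate of $F_r(y)$ counts the items that involve none of the last $k$ variables. The other coordinates are $0$. Multiplication by $X_0$ shows that the choice of $d$ is irrelevant, provided $N_r(d)\ge y$. **Costs are always compared coordinatewise.**

A *move* transfers a positive number of items from one bin to another, respecting capacities, without increasing the sum of the two costs. The two bins may have different ranks.

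For $r\ge1$, the monomials of degree $d$, in decreasing order, come in blocks $X_0^{d-s}K[X_1,\dots,X_r]_s$ for $s=0,1,\dots,d$. Accordingly, we regard a bin of rank $r$ as a stack of *compartments*, filled from the bottom. Compartment $s$ is a bin of rank $r-1$ consisting of the places $N_r(s-1)+1,\dots,N_r(s)$. Its capacity is $N_{r-1}(s)$, unless it is cut short by the capacity of the whole bin.

Call compartment $s$ *exposed* if $N_r(s-1)\le y\le N_r(s)$. It then holds $x=y-N_r(s-1)$ items, and
$$F_r(y)=C_{r,s}+F_{r-1}(x)+\begin{cases}\varepsilon_r&\text{if }y>0,\\0&\text{if }y=0.\end{cases}\tag{1}$$
Here $C_{r,s}$ is the total cost of the full compartments below it, and the $r$-th unit vector $\varepsilon_r$ accounts for the monomial $X_0^d$. Formula (1) gives the following principle.

> **(P)** A move out of an exposed compartment is a move out of the bin. A move into an exposed compartment of a nonempty bin is a move into the bin.

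**Lemma 1.** *Let two bins of rank $r$ hold $x$ and $y$ items, and let the second have capacity $v$. If $0<x\le v$ and $y<N_r(d)\le v$ for some $d$, then there is a move from the first bin to the second.*

*Proof.* If $x>y$, exchange the contents. Otherwise $0<x\le y<N_r(d)$, which forces $r\ge1$. Choose $s,t$ with
$$N_r(s-1)<x\le N_r(s),\qquad N_r(t-1)\le y<N_r(t).$$
Then $s\le t\le d$. Compartment $s$ of the first bin is nonempty and holds at most $N_{r-1}(t)$ items. Compartment $t$ of the second has capacity $N_{r-1}(t)$ and is not full. By induction on $r$, there is a move from the former to the latter. Both are exposed and $y>0$, so (P) applies. ∎

## 3. The packing problem

A *staircase of rank $r$* is a sequence $u=(u_d)_{d\in\mathbb Z}$ of the form
$$u_d=\sum_{i=0}^{t-1}N_{r-i}(d-b_i),\qquad 0\le t\le r,\quad b_0\le\dots\le b_{t-1},$$
with integers $b_i$. It is nondecreasing. Put $w_d=\sum_{j\le d}u_j$.

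Suppose $u\ne0$. Then $r\ge1$ and $u_d\to\infty$. Deleting the first summand gives a staircase $u'$ of rank $r-1$, with partial sums $w'_d$. Writing $b=b_0$, we have
$$u_d=N_r(d-b)+u'_d,\qquad w_d=N_{r+1}(d-b)+w'_d,\tag{2}$$
$$w'_d\le u_d\le N_r(d-b+1),\qquad w_d\le N_{r+1}(d-b+1).\tag{3}$$
The first inequality in (3) holds because $w'_d=\sum_{i\ge1}N_{r-i+1}(d-b_i)$ and $b_i\ge b_{i-1}$. The second holds because $u_d\le\sum_{j=0}^rN_j(d-b)\le N_r(d-b+1)$. The third follows by summing the second.

*Bin $d$ of $u$* is a bin of rank $r$ and capacity $u_d$. Its *base* consists of its first $N_r(d-b)$ places. By (3), the remaining $u'_d$ places form one compartment, which we identify with bin $d$ of $u'$. If the base is full, then by (P) a move into or out of bin $d$ of $u'$ is a move into or out of bin $d$ of $u$. (For $d<b$ both capacities are zero, and there are no such moves.)

A *filling* of a family of bins specifies their contents, with all but finitely many bins full. Its *free space* is the total number of empty places. Its *cost* is the sum over the bins of $F_r(\text{content})-F_r(\text{capacity})$.

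The next two lemmas concern moves between a staircase and one extra bin.

**Lemma 2.** *Let $u$ be a staircase of rank $r$, let $e\in\mathbb Z$, and take a filling of the bins $d>e$ of $u$ with free space $z$. Let an extra bin of rank $r+1$ hold*
$$y=N_{r+1}(s-1)+x\ \text{ items},\qquad 0<x\le N_r(s).$$
*If there is no move from the extra bin to a bin $d>e$, then one of the following holds:*

* **(A)** $w_e+z<y$;
* **(B)** $y\le w_e$ *and* $z<x$.

*Proof.* We use induction on $r$. If $u=0$, then (A) holds. Otherwise shift the indices so that $b=0$.

Let $f\ge e$ be least with $x\le u_{f+1}$, and let $z_f$ be the free space in the bins $d>f$. Compartment $s$ of the extra bin has rank $r$ and holds $x$ items. By (P), there is no move out of it. Lemma 1 therefore shows that all bins $d>f$ have full bases. So the induction hypothesis applies to this compartment and the bins $d>f$ of $u'$. It yields
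$$z_f<x,\qquad\text{and}\qquad w'_f<x\ \Longrightarrow\ w'_f+z_f<x.\tag{4}$$

Suppose $f>e$, so that $u_f<x$. Then $w'_f<x$ by (3). Also $f<s$, since $N_r(f)\le u_f<x\le N_r(s)$. By (2) and (4),
$$w_e+z\le w_f+z_f=N_{r+1}(f)+w'_f+z_f<N_{r+1}(s-1)+x=y,$$
which is (A).

Suppose $f=e$, so that $z<x$ by (4). If $w_e\ge y$, we have (B). If $w_e\le y-x$, we have (A). Otherwise
$$N_{r+1}(s-1)<w_e<y\le N_{r+1}(s).$$
Since $N_{r+1}(e)\le w_e\le N_{r+1}(e+1)$, this forces $e=s-1$. Hence $x-w'_e=y-w_e>0$ by (2). Now (4) gives $z<y-w_e$, which is (A). ∎

**Lemma 3.** *Let $u\neq0$ be a staircase of rank $r$, and take a filling of all its bins with free space $z$. Let an extra bin of rank $r+1$ and capacity at least $N_{r+1}(\sigma)$ hold $y$ items. If $z<y<N_{r+1}(\sigma)$, then there is a move from some bin of $u$ to the extra bin.*

*Proof.* Again use induction on $r$ and assume $b=0$. Write $y=N_{r+1}(s-1)+x$ with $0\le x<N_r(s)$. The extra bin is nonempty, and its compartment $s$ is exposed. This compartment has capacity $N_r(s)$, because $s\le\sigma$. By (P), it suffices to find a move into it.

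If some nonempty bin of $u$ holds at most $N_r(s)$ items, Lemma 1 gives such a move. Assume there is no such bin. By (3), all bins $d<s$ are then empty. Bin $s$ is not empty, since otherwise $z\ge w_s\ge N_{r+1}(s)>y$. So it holds more than $N_r(s)$ items, and hence $u'\ne0$.

The bases of the bins $d<s$ account for $N_{r+1}(s-1)$ empty places. The free space in the bins of $u'$ is therefore at most $z-N_{r+1}(s-1)<x$. By induction, there is a move from some bin $d$ of $u'$ into compartment $s$. That bin is nonempty, so the base beneath it is full, and (P) applies. ∎

We now show that all coordinates of the cost can be minimized at once. Only the case $v=u_e$ below is needed for the theorem. The other case is included for the induction.

**Proposition 4.** *Let $u$ be a staircase of rank $r$, let $e\in\mathbb Z$, and suppose that*
$$v=u_e\qquad\text{or}\qquad v=N_r(\sigma)\le u_{e+1}\ \text{ for some }\sigma\in\mathbb Z.$$
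*Consider bins of rank $r$ with capacities $v,u_{e+1},u_{e+2},\dots$. If the set of their fillings with free space $c$ is nonempty, then it has a member whose cost is at most that of every member.*

*Proof.* We use induction on $r$, and for fixed $r$ on $c$. The case $u=0$ is trivial, so let $u\ne0$. Discarding initial bins of capacity zero, we may assume $v>0$. If $v=u_e$, put $\sigma=e-b$. In either case, $v-N_r(\sigma)$ is $u'_e$ or $0$.

Put $q=v-c$. For a filling with free space $c$, let $y$ be the content of the first bin and $z$ the free space in the later bins. Then $y-z=q$.

Start from any such filling, and make moves out of the first bin until none is possible. If now $y=0$, then $q\le0$. If $y>0$, then all later bins have full bases, by Lemma 1. We can then apply Lemma 2 to $u'$, with the first bin as the extra bin. So we reach one of three outcomes:

1. $y=0$, and $q\le0$.
2. The later bases are full, and $N_r(s-1)<q\le y\le\min\{N_r(s),w'_e\}$ for some $s\ge0$.
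3. The later bases are full, and $q>w'_e$.

They correspond to the disjoint ranges $q\le0$, $\ 0<q\le w'_e$, and $q>w'_e$. **Thus $q$ determines the outcome, and the number $s$ in outcome 2, independently of the starting filling.**

If $q>0$, let $\mathcal F_s$ denote the set of fillings with free space $c$ in which the later bases are full and compartment $s$ of the first bin is exposed. Let $v_s$ be the capacity of that compartment. The members of $\mathcal F_s$ correspond bijectively to the fillings, with a fixed free space, of bins of rank $r-1$ with capacities
$$v_s,\ u'_{e+1},\ u'_{e+2},\ \dots.$$
Since $y\ge q>0$, formula (1) shows that corresponding costs differ by a constant.

*Case 1: $q\le0$.* Every filling can be moved to one whose first bin is empty. These are the fillings of $u_{e+1},u_{e+2},\dots$ with free space $c-v<c$. Apply induction on $c$.

*Case 2: $0<q\le w'_e$.* Every filling can be moved into $\mathcal F_s$, where $N_r(s-1)<q\le N_r(s)$. Here $v_s$ is $u'_e$ or $N_{r-1}(s)$. By (3) applied to $u'$,
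$$N_r(s-1)<w'_e\le N_r(e+1-b_1).$$
Hence $s\le e+1-b_1$, and so $N_{r-1}(s)\le u'_{e+1}$. Induction on $r$ therefore applies to $\mathcal F_s$.

*Case 3: $q>w'_e$.* If $u'=0$, only one filling has full later bases, and we are done. Otherwise regard the bins $d\le e$ of $u'$ as empty. The free space of $u'$ is then $w'_e+z<y$. As long as $y<N_r(\sigma)$, Lemma 3 gives a move from a bin of $u'$ into the first bin. Such moves preserve $y-z=q$ and keep the later bases full. So every filling can be moved into $\mathcal F_{\sigma+1}$. Since $v_{\sigma+1}$ is $u'_e$ or $0=N_{r-1}(-1)$, induction on $r$ applies. ∎

## 4. Proof of the theorem

If $p$ is the Hilbert polynomial of $0$ or of $S$, there is only one saturated ideal to consider. If $S$ has at most two variables, all saturated graded ideals are principal. We exclude these trivial cases and write
$$S=R[X_{r+1}],\qquad R=K[X_0,\dots,X_r],\qquad r\ge1.$$
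Since $\beta_{i+1}(S/I)=\beta_i(I)$ for proper $I$, it suffices to compare Betti numbers of ideals.

**Step 1: reduction to lex ideals.** Let $\mathcal L$ be the set of lex ideals $J\subseteq R$ with $\sum_{j\le d}\dim J_j=p(d)$ for $d\gg0$. For $J\in\mathcal L$, the ideal $JS$ is saturated, has Hilbert polynomial $p$, and has the same Betti numbers as $J$.

Conversely, let $I$ be saturated with Hilbert polynomial $p$. Such ideals exist, because saturation preserves the Hilbert polynomial. After extending the field and changing coordinates, we may assume that $X_{r+1}$ is a nonzerodivisor on $S/I$. The image $\bar I\subseteq R$ of $I$ then has the same Betti numbers as $I$, and $\dim I_d=\sum_{j\le d}\dim\bar I_j$. So the lex ideal $J$ with the Hilbert function of $\bar I$ lies in $\mathcal L$, and $\beta_i(I)\le\beta_i(J)$. By the Eliahou–Kervaire formula, $\beta_i(J)$ does not depend on the field.

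By the same formula, it now suffices to find $E\in\mathcal L$ with $g_k(E)\ge g_k(J)$ for all $k$ and all $J\in\mathcal L$. Then $L=ES$ proves the theorem.

**Step 2: the staircase.** Fix $J\in\mathcal L$, generated in degrees at most $D$. Write the smallest monomial of $J_D$ as $\mu X_r^a$ with $X_r\nmid\mu$. Let $U$ be the lex ideal spanned by all monomials $\ge\mu$. Membership of a monomial in $U$ does not depend on its exponent of $X_r$, so $U:X_r=U$. For $d\ge D$, both $J_d$ and $U_d$ are the lex segment ending at $\mu X_r^{d-\deg\mu}$.

Any two members of $\mathcal L$ agree in large degrees. Hence each agrees with $U$ in large degrees, and is contained in $U$ because $U:X_r=U$. It follows that $\mathcal L$ is the set of lex ideals $J\subseteq U$ with $\dim_KU/J=c$, where
$$c=\sum_{j\le d}\dim U_j-p(d)\qquad(d\gg0).$$

Write $\mu=X_0^{a_0}\cdots X_{t-1}^{a_{t-1}}$ with $1\le t\le r$ and $t$ minimal. Put $\delta_i=X_0^{a_0}\cdots X_{i-1}^{a_{i-1}}X_i^{a_i+1}$ for $i<t-1$, and $\delta_{t-1}=\mu$. Sorting monomials by the first exponent in which they differ from $\mu$ gives
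$$U=\bigoplus_{i=0}^{t-1}\delta_i\,K[X_i,\dots,X_r].$$
The degrees $b_i=\deg\delta_i$ are nondecreasing, so $u_d=\dim U_d$ is a staircase of rank $r$. Let $U^i$ be the sum of the first $i$ summands. Each $U^i$ is a lex ideal: $U^0=0$, and for $i\ge1$ it is spanned by the monomials $\ge\delta_{i-1}$.

**Step 3: some cheapest filling is an ideal.** Each $J\in\mathcal L$ gives a filling $(\dim J_d)_d$ of $u$ with free space $c$. By Proposition 4, with $e=b_0$ and $v=u_e$, there is a filling of least cost among *all* fillings with free space $c$. Among those of least cost, choose $(y_d)$ minimizing the nonnegative integer $\sum_d d(u_d-y_d)$. Then there is no move from any bin $d$ to bin $d+1$.

Let $E_d\subseteq U_d$ be the lex segment of dimension $y_d$. We claim that $E=\bigoplus_dE_d$ is an ideal. Fix $d$, and let $i\le t$ be largest with $U^i_{d+1}\subseteq E_{d+1}$. If $E_d\subseteq U^i$, then $R_1E_d\subseteq E_{d+1}$, as required. Otherwise $i<t$, and
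$$y_d=\dim U^i_d+x,\qquad y_{d+1}=\dim U^i_{d+1}+y,$$
where, by (3) and the choice of $i$,
$$0<x\le\sum_{j\ge i}N_{r-j}(d-b_j)\le N_{r-i}(d+1-b_i),\qquad 0\le y<N_{r-i}(d+1-b_i).$$
In bins $d$ and $d+1$, pass $i$ times to the compartment above the base. All the bases passed are full. We obtain bins of rank $r-i$ holding $x$ and $y$ items, the second of capacity at least $N_{r-i}(d+1-b_i)$. Lemma 1 and (P) give a move from bin $d$ to bin $d+1$, a contradiction. Hence $E\in\mathcal L$.

**Step 4: least cost means most generators.** For $J\in\mathcal L$, let $h_k^J(d)$ be the number of monomials of $J_d$ in $X_0,\dots,X_k$. Let $1\le k\le r$, and consider a monomial $m\in J_d$ with last variable $X_k$. If $m/X_j\in J$ for some $j$, then $m/X_k\in J$, because $J$ is lex. So $m$ is a minimal generator exactly when $m/X_k\notin J$. The number of such generators of degree $d$ is therefore
$$h^J_k(d)-h^J_{k-1}(d)-h^J_k(d-1).$$
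Summing over $d\le D$, for large $D$, gives
$$g_k(J)=h^J_k(D)-\sum_{d\le D}h^J_{k-1}(d).\tag{5}$$

Take $D$ so large that (5) holds for both $J$ and $E$, and $J_d=E_d=U_d$ for all $d\ge D$. The first term of (5) is the same for $J$ and $E$. The number $h^J_{k-1}(d)$ is coordinate $r-k+1$ of $F_r(\dim J_d)$. Since $E$ has least cost, $g_k(E)\ge g_k(J)$. Finally, $g_0(E)=g_0(J)=1$. This proves the theorem. ∎

## 5. Remarks

**1. Computing the bounds.** The three cases of Proposition 4 determine a cheapest filling without comparing any costs. Formula (5) then gives the sharp bounds.

For example, take $U=(X_0,X_1^2,X_1X_2^2)\subseteq K[X_0,\dots,X_3]$ and $c=15$, so that $(u_1,u_2,u_3)=(1,5,14)$. Case 1 empties bins 1 and 2. Then $q=5=w'_3$, and two applications of Case 2 leave five items in bin 3, with all later bins full. This recovers the second example in Section 7 of the arXiv version of [CM].

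**2. The extremal lex ideals need not form a chain.** Take $U=(X_0,X_1^5)\subseteq K[X_0,X_1,X_2]$ and $\mathfrak m=(X_0,X_1,X_2)$. Listing the lex subideals of colength $2$ and $4$ shows that the number of generators is maximized only by
$$X_0\mathfrak m+X_1^5(X_1,X_2)\qquad\text{and}\qquad X_0\mathfrak m^2+(X_1^5),$$
respectively. The second is not contained in the first. So, unlike in the zero-dimensional case, one cannot obtain extremal lex ideals for all $c$ by deleting monomials from $U$ in a fixed order.
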